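# Global Dynamics of Steep Ramp Systems: Wall Labelings, Filippov Solutions, and Conley Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gameiro, Gedeon, Kokubu, Mischaikow, Oka, Rivas and Vieira attach three combinatorial models to a ramp system. Their main theorem states that, under explicit bounds on the widths of the ramps, each model yields a Morse decomposition, its Conley indices and a connection matrix. We give a short proof of these conclusions for all sufficiently steep nonlinearities, by an induction on the cells of the discontinuous limit system. A change of hypothesis is unavoidable: we exhibit a three-dimensional system that satisfies the stated bounds for the two finer models and violates the conclusions. For the coarsest model we recover the stated bounds.

# Part I. Overview

## 1. Introduction

This paper has two goals, both concerning the monograph [1].

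**Goal 1.** Prove by a short argument that the combinatorial models of [1] describe the global dynamics of ramp systems.

**Goal 2.** Decide whether the bounds that [1] places on the ramps are sufficient.

A *ramp system* is an equation
$$\dot x=f^h(x)=-\Gamma x+E(x;\nu,\theta,h),\qquad x\in[0,\infty)^N,$$
where $\Gamma=\operatorname{diag}(\gamma_n)$ is positive. Each $E_n$ is a sum of products, or a product of sums, of positive continuous functions of distinct single variables. These functions are affine on *ramps* $[\theta-h,\theta+h]$ around *thresholds* $\theta$, and take constant values $\nu$ elsewhere. The ramps of any one variable are disjoint.

From $(\gamma,\nu,\theta)$, [1] builds directed graphs $\mathcal F_1$, $\mathcal F_2$ and, for $N\le3$, $\mathcal F_3$. Its main theorem [1, Chapters 10, 13, 15] asserts that, for $h$ in an explicit set $\mathcal H_i$, the forward invariant sets of $\mathcal F_i$ are realized by attracting blocks. This gives three conclusions.

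- **R1.** The Morse graph of $\mathcal F_i$ indexes a Morse decomposition of the flow.
- **R2.** The homology groups computed from $\mathcal F_i$ are the Conley indices of the Morse sets.
- **R3.** The boundary operator of each Conley complex of $\mathcal F_i$ is a connection matrix.

**Theorem A.** *Let $(\gamma,\nu,\theta)$ be admissible (Section 3). Let $i\in\{1,2\}$, or let $i=3$ and $N\le3$. There is $h_*>0$ such that R1–R3 hold whenever every width is less than $h_*$. They also hold if the ramps are replaced by other sufficiently steep sigmoids, such as Hill functions. For $i=1$ they hold for all $h\in\mathcal H_1$.*

**Theorem B.** *There is a three-dimensional ramp system with $h\in\mathcal H_2\cap\mathcal H_3$ for which no lattice of attracting blocks has the homology prescribed by $\mathcal F_2$ or $\mathcal F_3$.*

Thus the main theorem of [1] is false as stated for $i=2,3$. Theorem A corrects it, and for $i=2,3$ it falls short of the original statement in three ways:

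- The number $h_*$ comes from compactness and is not explicit.
- The blocks are built directly, not by embedding the auxiliary Janus complex of [1].
- For $N=2$, where Theorem B says nothing, we do not recover all of $\mathcal H_2$ and $\mathcal H_3$.

In return, Theorem A imposes no condition on ratios of widths, and it applies to every admissible parameter, whereas [1] leaves open whether $\mathcal H_2$ is always nonempty. It is also the form in which the result is quoted in [2], namely for all sufficiently steep nonlinearities.

The proof has three steps and uses no result of [1].

**Step 1.** Replace each forward invariant set by its order complex (Section 4).

**Step 2.** Show that solutions of the limit system $h=0$ follow paths in the graph (Section 6).

**Step 3.** Obtain attractors that persist, and compute homology in their basins (Section 7).

## 2. Prelude

We use four standard facts.

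**(P1)** Let $F$ be a bounded, upper semicontinuous field of nonempty compact convex sets on a box $X$, pointing strictly inward on $\partial X$. A *solution* is an absolutely continuous curve in $X$ with $\dot x\in F(x)$ almost everywhere. An *$\varepsilon$-approximation* is a Lipschitz vector field whose graph lies within $\varepsilon$ of the graph of $F$. Solutions exist for all forward time. Every sequence of solutions, or of trajectories of $\varepsilon_j$-approximations with $\varepsilon_j\to0$, has a subsequence converging locally uniformly to a solution [3, §7].

**(P2)** An *attracting block* for a flow $\varphi$ is a compact set $K$ with $\varphi_t(K)\subset\operatorname{int}K$ for all $t>0$. Every attractor has arbitrarily small neighborhoods that are attracting blocks [4]. A finite lattice of blocks $K_U$ defines a Morse decomposition with Conley indices $H_*(K_U,K_V)$. A connection matrix is a strictly triangular boundary operator on the sum of the indices of the Morse sets that reproduces all these groups and their exact sequences [5]. Coefficients lie in a field.

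**(P3)** An order-preserving self-map of a poset that is everywhere $\le\mathrm{id}$, or everywhere $\ge\mathrm{id}$, is homotopic to the identity on the order complex [6].

**(P4)** If the equilibria in an attracting block $K$ are hyperbolic, then $\chi(K)=\sum(-1)^{u}$, where $u$ runs over their unstable dimensions [7].

The closest earlier results are [1] and the planar theorem of [8]. Several ingredients below have precedents. Filippov solutions of gene networks were studied by Gouzé and Sari [9]. The reduction of threshold intersections to feedback loops goes back to Snoussi and Thomas [10]; see also [11]. The contrast between negative loops of length two and longer ones is in Glass and Pasternack [12], and the lap number comes from [13]. Attractors of inclusions and their persistence are treated in [14, 15], and the lifting of attractor lattices in [16].

The argument for $\mathcal F_1$ is the familiar vertex test for multi-affine fields [17]. The general construction of [18] merges cells across non-transverse faces, which are the faces that $\mathcal F_2$ must resolve. Our counterexample exploits an intermediate level that acts first as high and then as low, an effect known from most permissive Boolean networks [19].

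# Part II. Combinatorial/Homological Dynamics

## 3. Wall Labelings and Combinatorial Dynamics

Fix a box $X=\prod[0,G_n]$, with $G_n$ exceeding $\sup E_n/\gamma_n$ and all ramps of $x_n$. Each threshold of $x_m$ occurs in exactly one component $E_n$, and we call $n$ its *target*. We regard $0$ and $G_m$ as thresholds without a target.

A *cell* is a product of $N$ factors, each a threshold or an open interval between consecutive thresholds. The cells partition $X$ and form a complex $\mathcal X$. Write $[x]$ for the cell containing $x$, and $\xi\preceq\eta$ if $\xi\subset\bar\eta$. Let $J(\xi)$ be the set of directions in which the factor of $\xi$ is a threshold.

On a top-dimensional cell $\mu$, the function $E$ has a constant value $E(\mu)$ off the ramps. Put $f^\mu(x)=-\Gamma x+E(\mu)$. The parameters are *admissible* if $f^\mu_n\ne0$ on $\xi$ whenever $\xi\preceq\mu$ and $n\in J(\xi)$. The sign $\Phi_n(\xi,\mu)$ of this number is the wall label.

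A direction $m\in J(\xi)$ *regulates* $n$ at $\xi$ if its threshold has target $n$. The label $\Phi_n(\xi,\mu)$ depends only on the side on which $\mu$ lies in each regulator of $n$.

A direction $n\in J(\xi)$ is *gradient* at $\xi$ if $\Phi_n(\xi,\mu)$ is independent of $\mu$. It then points from a *back* side to a *front* side, and it stays gradient at every $\eta\succeq\xi$ with $n\in J(\eta)$. Directions normal to $\partial X$ are gradient and point into $X$.

An *$n$-pair* is a pair $\xi\prec\xi'$ with $J(\xi)=J(\xi')\cup\{n\}$. Each top cell $\mu\succeq\xi'$ determines an arrow between $\xi$ and $\xi'$, pointing in the direction $\Phi_n(\xi,\mu)$.

**Definition 3.1.** The graph $\mathcal F_1$ consists of all these arrows. An $n$-pair is *resolved* if every regulator $m\neq n$ of $n$ at $\xi$ is gradient at $\xi$. In $\mathcal F_2$, a resolved pair keeps only the arrow determined by a top cell lying on the back side of all these regulators. Other pairs are unchanged.

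A *cycle* at $\xi$ is a cyclically ordered set $\sigma\subset J(\xi)$ with the following property: the label of each of its directions is determined by, and changes with, the side of $\mu$ in the preceding direction. Let $L=|\sigma|$, and number its directions modulo $L$. The cells obtained from $\xi$ by moving only in these directions are indexed by $s\in\{-,0,+\}^\sigma$, with $\xi$ indexed by $0$.

Call $s$ an *orthant* if it has no zero entry. A direction of an orthant is *inward* if its label points toward the threshold, and *outward* otherwise. The *lap number* counts the inward directions. If $L\ge2$, crossing an inward direction makes it outward and reverses the status of its successor. The parity of the lap number is therefore constant, and the cycle is *negative* if it is odd.

**Definition 3.2.** Let $N\le3$. To obtain $\mathcal F_3$ from $\mathcal F_2$, do the following at every cycle with $L\ge2$. Delete the arrows leaving $0$ in the directions of $\sigma$. Add $0\to s$ whenever $s$ has at least two nonzero entries and every orthant extending $s$ has lap number less than $L/2$.

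We write $\xi\rightsquigarrow\eta$ if there is a path, possibly of length zero, from $\xi$ to $\eta$. In all three graphs a gradient direction gives arrows from back to front. We call these *gradient moves*.

**Remark 3.3.** Our graphs are slightly finer than those of [1]. There a pair is resolved only if, among other conditions, every non-gradient direction other than $n$ regulates itself. Such a pair is resolved in our sense, with the same arrow. Also, [1] applies Definition 3.2 only at some cycles; at the others the added arrows are already paths of length two. (We read the cycles of [1, Condition 3.1] as consisting of non-gradient directions, as the proofs there do.) Hence every forward invariant set of a graph in [1] is forward invariant for ours, and our results apply to both versions.

To define the blow-up $\mathcal X_b$, rescale each axis piecewise linearly so that the thresholds are consecutive integers. Let $B_\xi$ be the set of points of $X$ within $1/4$ of the barycenter of $\xi$ in the maximum norm. These boxes and their faces form $\mathcal X_b$. For $U\subset\mathcal X$, put
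$$|U|=\bigcup_{\xi\in U}B_\xi,\qquad S_U=\bigcup_{\xi\in U}\xi .$$
Let $\Sigma_U\subset S_U$ be the order complex of $(U,\preceq)$, realized in the barycentric subdivision of $X$.

Order the strongly connected components of the graph by reachability. Each cell of $\mathcal X_b$ is graded by the least component among the boxes containing it. The groups in R2 are $H_*(|U|,|V|)$, for forward invariant $V\subset U$ that differ by one component. A Conley complex is a strictly triangular complex that is graded chain equivalent to $C_*(\mathcal X_b)$.

The Morse graph is the poset of components, omitting those with a *common gradient direction*. This means an index $n$ such that, for each cell $\xi$ of the component, the functions $f_n^\mu$ with $\mu\succeq\xi$ all have one strict sign on $\bar\xi$.

## 4. Lattice Structures

Since $\mathcal F_2\subset\mathcal F_1$, it suffices in this section to treat $\mathcal F_2$ and $\mathcal F_3$.

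An interval $Q=\{\xi:\alpha\preceq\xi\preceq\beta\}$ is a combinatorial cube with directions $D=J(\alpha)\setminus J(\beta)$. The boxes containing a given cell of $\mathcal X_b$ form such an interval, so part (a) below shows that the grading exists.

**Theorem 4.1.** *(a) Some cell of $Q$ can be reached from every cell of $Q$. (b) If $U$ is forward invariant, then $\Sigma_{U\cap Q}$ is empty or contractible.*

*Proof.* We may assume $D\neq\emptyset$. It suffices to establish one of two alternatives:

(I) every cell of $Q$ reaches $\beta$;

(II) for some $n\in D$, all $n$-pairs in $Q$ carry an arrow in the same direction.

Under (I), a nonempty $U\cap Q$ has greatest element $\beta$. Under (II), following these arrows retracts $Q$ onto a smaller interval and maps $U\cap Q$ into itself, so (P3) and induction apply.

*The graph $\mathcal F_2$.* Choose a top cell $\mu\succeq\beta$ on the back side of every gradient direction of $\beta$ that is not normal to $\partial X$. By Definition 3.1, an $n$-pair $(\xi,\xi')$ in $Q$ carries the arrow determined by $\mu$, unless some regulator $m\in D\setminus\{n\}$ of $n$ is gradient at $\xi$ and points toward $\beta$.

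Let $D^+$ be the set of $m\in D$ for which $\Phi_m(\alpha,\mu)$ points toward $\beta$. Suppose $D^+\ne D$. Each direction has at most one target, so some $n\in D$ is not the target of any element of $D^+$. This $n$ satisfies (II).

Suppose $D^+=D$, and let $\xi\neq\beta$. If some direction in $D\cap J(\xi)$ is gradient at $\xi$, it gives an arrow toward $\beta$. If none is, all of them give such an arrow. Thus (I) holds.

*The graph $\mathcal F_3$.* Only a deleted arrow within $Q$ affects this argument. Let $\sigma$ be its cycle. If some $n\in D$ lies outside $\sigma$, then $n$ has no regulator except possibly itself, because $N\le3$. This $n$ satisfies (II).

Otherwise $D\subset\sigma$, the cycle is at $\alpha$, and every pair at $\alpha$ in $Q$ points to $\alpha$. There are three cases.

- If $|D|=1$, then (II) holds.
- If $|D|=2$ and one of the two pairs at $\beta$ has an arrow leaving $\beta$, then (II) holds. Otherwise both point to $\beta$. Every orthant extending $\beta$ then has lap number $0$ when $L=2$, and $1$ when $L=3$. So $\alpha\to\beta$ and (I) holds.
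- If $|D|=3$ and $\beta$ has lap number at least $2$, choose an inward $n$ with inward predecessor. The argument for $\mathcal F_2$ gives (II), with arrows that are not deleted. If the lap number is at most $1$, then $\alpha\to\beta$ and the one-dimensional cells of $Q$ point to $\alpha$. A two-dimensional cell points to $\beta$ unless its normal direction is inward. In that case successive crossings lead through the six orthants of lap number $1$ and back to $\beta$. So (I) holds. ∎

**Corollary 4.2.** *For forward invariant $U$, we have $\Sigma_U\subset|U|$, and the inclusion is a homology isomorphism.*

*Proof.* Work in the rescaled coordinates. Rounding a point of a barycentric simplex to $\frac12\mathbb Z^N$ gives a vertex of that simplex, which proves the inclusion.

The grid $\frac12\mathbb Z^N$ divides $X$ into small cubes $C$, and the vertices of each are the barycenters of an interval $Q$. We have $\Sigma_U\cap C=\Sigma_{U\cap Q}$, while $|U|\cap C$ is a union of boxes through the center of $C$. These two sets are both empty or both contractible. Add the small cubes one at a time and apply Mayer–Vietoris. ∎

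Suppose now that a cell $\alpha$ has no gradient direction. Then every direction in $J(\alpha)$ has a regulator, and each has only one target. Hence $J(\alpha)$ is a disjoint union of cycles, and each direction is regulated by its predecessor alone. Among the cells $\eta\succeq\alpha$, the arrows belonging to one cycle do not depend on the signs in the others.

For a cycle of length $L$, call an integer *large* if it is at least $2$, or if it equals $1$ and $L\le2$.

**Lemma 4.3.** *Let $s$ be an orthant of such a cycle. If its number of inward directions is large, then $s\rightsquigarrow0$. If its number of outward directions is large, then $0\rightsquigarrow s$, except for negative cycles of length two in $\mathcal F_3$. The paths move only in the directions of the cycle.*

*Proof.* For $L=1$ the path is a single arrow. For $L=2$, set an inward entry to zero. The remaining pair is unresolved, so it has an arrow to $0$.

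Let $L\ge3$. Cross inward directions until two consecutive ones, say $1$ and $2$, are inward. Set $s_2$ and then $s_1$ to zero. Now $s_3,\dots,s_L$ can be set to zero in turn, because each of these pairs is unresolved and has both arrows in $\mathcal F_2$.

For $\mathcal F_2$, the second assertion follows by running the same path backward, with outward in place of inward. For $\mathcal F_3$ and $L\ge2$, it is given by the added arrows. ∎

# Part III. Continuous Dynamics

## 5. Global Dynamics Derived from $\mathcal F_1$

The condition $h\in\mathcal H_1$ says that $f_n^\mu$ has no zero in the parts of the ramps of $x_n$ that lie in $\bar\mu$. We include the end points of the ramps, and we give the boundary thresholds thin ramps with the same property. Without these conventions an equilibrium could lie on or behind a face that the graph declares to be crossed.

In this section we realize $B_\xi$ as a box cut out by the end points of the ramps.

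**Theorem 5.1.** *If $h\in\mathcal H_1$ and $U$ is forward invariant for $\mathcal F_1$, then $|U|$ is an attracting block.*

*Proof.* On the common face of an $n$-pair $(\xi,\xi')$, the value $f^h_n$ is a convex combination of the values $f_n^\mu$ with $\mu\succeq\xi'$. These have the signs $\Phi_n(\xi,\mu)$.

Let $x\in|U|$, and let $Q$ be the interval of boxes containing $x$. If $f_n^h(x)\ne0$, every $n$-pair in $Q$ has an arrow in that direction. If $f^h_n(x)=0$, every $n$-pair has both arrows. So $U$ contains every cell of $Q$ that lies on the sides indicated by the nonzero components of $f^h(x)$. For small $t>0$, the point $\varphi_t(x)$ is interior to the union of their boxes. ∎

By Theorem 4.1(a), $U\mapsto|U|$ is a lattice homomorphism. Along a common gradient direction, the same convexity shows that a coordinate is strictly monotone. This proves R1–R3 for $i=1$ and $h\in\mathcal H_1$.

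## 6. Filippov Solutions

Define
$$F(x)=\prod_{n=1}^N\operatorname{conv}\{f_n^\mu(x):x\in\bar\mu\}.$$
This field satisfies (P1). Moving a point to the thresholds of the ramps that contain it shows that $f^h$ is an $O(\max h)$-approximation. Hill systems are likewise $\varepsilon$-approximations for large exponents.

From now on the graph is $\mathcal F_2$ or $\mathcal F_3$. For $\mathcal F_2$, put $Z=\emptyset$. For $\mathcal F_3$, let $Z$ be the closure of the union of the cells with a negative cycle of length two.

**Theorem 6.1.** *Let $x$ and $x^j$ be solutions on $[0,T]$, where $T>0$ and $x^j\to x$ uniformly.*

*(a) $[x(0)]\rightsquigarrow[x(T)]$.*

*(b) If $[x^j(0)]=\xi$ for all $j$, then $\xi\rightsquigarrow[x(T)]$.*

*(c) If $[x^j(T)]=\eta$ for all $j$ and $x(T)\notin Z$, then $[x(0)]\rightsquigarrow\eta$.*

Near a cell $\alpha$, let $y_n$ be the displacement of $x_n$ from its threshold, for $n\in J(\alpha)$. The signs of $y$ determine $[x]$, and $y$ solves the *local system*
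$$\dot y_n+\gamma_ny_n\in\operatorname{conv}\{c_n(\mu)\},\qquad c_n(\mu)=f^\mu_n|_\alpha ,$$
where $\mu\succeq\alpha$ ranges over the top cells compatible with those signs.

Choose constants with $0<m\le|c_n(\mu)|\le M$ at all cells, and put $\kappa=m/M$. We consider local solutions only in a fixed neighborhood of $0$ on which $\gamma_n|y_n|\le\kappa m/6$.

Suppose that $J(\alpha)$ is a single cycle. A nonzero coordinate forces its successor to be strictly monotone. Going around the cycle, we see that a solution with $y(t)\neq0$ lies in a fixed orthant just before $t$, and in a fixed orthant just after $t$. Thus a solution without zeros on a compact interval passes through finitely many orthants. In an orthant, write $v_k=|c_k|$; this depends only on the sign of $y_{k-1}$.

**Lemma 6.2.** *(i) There is $c>0$ with the following property. If a solution has no zero on $[0,t]$, and all its orthants have lap number $0$, or $L\ge3$ and all have lap number $1$, then $|y(t)|\ge ct$. The same holds for the time-reversed system.*

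*(ii) For a negative cycle of length two, $H=v_2|y_1|+v_1|y_2|$ is continuous and satisfies $\dot H\le-(\min_n\gamma_n)H$ almost everywhere.*

*Proof.* (i) With lap number $0$, every $|y_k|$ grows at rate at least $m/2$.

With lap number $1$, put $\tau_k=|y_k|/v_k$ and $\Pi=v_1\cdots v_L$. Within an orthant, $\dot\tau_k$ is within $\kappa/6$ of $-1$ if $k$ is inward, and of $+1$ if $k$ is outward. Let $k$ be the inward direction, and set
$$V=\Pi\,(\tau_k+\tau_{k+1}+\kappa\tau_{k+2}).$$
Since $L\ge3$, both $k+1$ and $k+2$ are outward. Hence $\dot V\ge\kappa m^L/2$.

When $y_k$ crosses zero, $k+1$ becomes the inward direction, and among the $v$'s only $v_{k+1}$ changes. So $\Pi\tau_{k+1}$ is unchanged, and $\Pi\tau_{k+2}$ is multiplied by at least $\kappa$. Therefore $V$ does not decrease at a crossing. As $V$ is at most a constant times $|y|$, the estimate follows. The signs of the $\gamma_n$ were not used, so it also holds in reversed time.

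(ii) One direction is inward and the other outward, so the terms $\pm v_1v_2$ in $\dot H$ cancel. What remains is $-\gamma_1v_2|y_1|-\gamma_2v_1|y_2|$. ∎

*Proof of Theorem 6.1.* We prove (a) and (b) for the local system at $\alpha$, with paths through cells $\succeq\alpha$, by induction on $|J(\alpha)|$. This suffices. Statement (a) follows by covering $[0,T]$ with short intervals, and given (a), it is enough to prove (b) for some smaller positive time. The case $J(\alpha)=\emptyset$ is trivial.

*Case 1: $\alpha$ has a gradient direction $g$.* Say that $y_g$ increases, and let $\alpha^-$ and $\alpha^+$ be the neighbors of $\alpha$ in this direction. (On $\partial X$ one of them is absent, and the corresponding part of the argument is not needed.) The other coordinates solve the local system of $\alpha^-$ until $y_g$ vanishes, and that of $\alpha^+$ afterward. The induction hypothesis and the gradient moves give (a).

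For (b), if $y_g(0)<0$, apply the induction hypothesis to $\alpha^-$ for a short time. Otherwise choose $t_j\to0$ with $y_g^j(t_j)>0$. Along a subsequence the points $y^j(t_j)$ lie in one cell, which is reached from $\xi$ by (a). Apply the induction hypothesis for $\alpha^+$ to the solutions $y^j(t_j+\cdot)$, which converge to $y$.

*Case 2: $J(\alpha)$ is a union of several cycles.* The local system and the arrows both split into factors. Apply the induction hypothesis to one cycle at a time.

*Case 3: $J(\alpha)$ is a single cycle.* By induction, (a) holds on intervals where $y$ has no zero.

Suppose that the cell of $y(0)$ does not reach $0$. Then neither does any orthant visited before the first zero of $y$. By Lemma 4.3, Lemma 6.2(i) applies. So $y$ has no zero, and
$$|y(t)|\ge ct. \tag{6.1}$$
In the same way, if the cell of $y(T)$ cannot be reached from $0$, then $y$ has no zero. In the exceptional case of Lemma 4.3 this follows instead from Lemma 6.2(ii), since a solution that arrives at $0$ stays there.

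Consequently, if $y$ has a zero, its initial cell reaches $0$ and $0$ reaches its final cell. This proves (a).

If $y(0)\neq0$, then (b) follows from the induction hypothesis at the cell of $y(0)$. If $y(0)=0$ and $\xi\rightsquigarrow0$, it follows from (a). In the remaining case, (6.1) holds for every $y^j$, so $y(T/2)\ne0$. Along a subsequence the points $y^j(T/2)$ lie in one cell, which is reached from $\xi$. Apply the first case on $[T/2,T]$.

Finally, (c) is (b) with time and all arrows reversed. The argument is symmetric under this reversal, apart from the exception in Lemma 4.3. That exception occurs at no cell $\succeq[x(T)]$, because $x(T)\notin Z$. ∎

## 7. Global Dynamics via $\mathcal F_2$ and $\mathcal F_3$

The following theorem is the main result of Part III.

**Theorem 7.1.** *For sufficiently small $\varepsilon$, every $\varepsilon$-approximation of $F$ admits a lattice homomorphism $U\mapsto K_U$ from forward invariant sets to attracting blocks. We have $K_\emptyset=\emptyset$, and $K_{\mathcal X}$ contains the global attractor. There are isomorphisms*
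$$H_*(|U|,|V|)\cong H_*(K_U,K_V),\qquad V\subset U,$$
*that commute with inclusions and connecting homomorphisms. Components with a common gradient direction have empty Morse sets.*

By (P2) this gives R1–R3. The case $i=1$ is included because $\mathcal F_2\subset\mathcal F_1$. Together with Section 5, it proves Theorem A.

For forward invariant $U$, let $A_U$ be the set of end points $x(0)$ of solutions $x\colon(-\infty,0]\to S_U$.

**Proposition 7.2.** *The set $A_U$ is compact. There is an open set $O_U\supset S_U$ such that solutions starting in any compact subset of $O_U$ converge uniformly to $A_U$.*

*Proof.* We omit the subscript $U$. By Theorem 6.1(a), $S$ and $A$ are forward invariant. By Theorem 6.1(b), a limit of solutions in $S$ lies in $S$ after its initial time. With (P1), this shows that $A$ is compact and that solutions in $S$ converge uniformly to $A$.

*Claim: $A$ has a compact neighborhood $W$ such that every solution $(-\infty,0]\to W$ ends in $A$.*

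Otherwise, after time shifts, there are solutions $x^j$ on $(-\infty,0]$ that stay within $1/j$ of $A$ and never meet $S$. Every limit of backward time shifts of the $x^j$ lies in $A\subset S$, so by Theorem 6.1(c) it ends in $Z$. For $\mathcal F_2$ this is a contradiction.

For $\mathcal F_3$, it shows that the $x^j$ are uniformly close to $Z$ for large $j$. If $N=3$, then $Z$ is a disjoint union of closed segments, so $x^j$ stays near one of them, say in $\{x_1=\theta_1,\ x_2=\theta_2\}$. These two thresholds target each other, so $x_3^j$ solves an autonomous scalar inclusion and is monotone. A solution of $\dot u=-\gamma u+e$ that is bounded in the past is constant. Hence, for all sufficiently negative times, $x_3^j$ equals one of finitely many constants $q$.

For large $j$ it follows that $p=(\theta_1,\theta_2,q)\in A\cap Z$. If $q$ is a threshold, then direction $3$ is not gradient at $[p]$, so it is its own target. In either case $(x_1^j,x_2^j)$ solves the local system of a negative cycle of length two in the distant past. For $N=2$ this is immediate, since $Z$ is finite.

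By Lemma 6.2(ii), a solution of that system which is bounded in the past is zero. Thus $x^j$ passes through a point of $A\subset S$. This contradiction proves the claim.

By the claim and (P1), solutions that remain in $W$ converge uniformly to $A$. Moreover, solutions starting in a small open neighborhood $W'$ of $A$ remain in $W$. If not, solutions starting ever closer to $A$ would first reach $\partial W$ at times tending to infinity, and a limit of their shifts would contradict the claim.

Let $O$ be the set of points all of whose solutions lie in $W'$ at some common time. It is open by (P1), it contains $S$, and it has the required property. ∎

*Proof of Theorem 7.1.* We decrease $\varepsilon$ finitely many times, and write $\varphi$ for the flow of the approximation. By (P1), if all solutions from a compact set lie in an open set during a compact time interval, then so do the trajectories of $\varphi$, for small $\varepsilon$.

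*Attractors.* Fix $U$. Let $C$ be the union of $A_U$ and all solutions starting in $\Sigma_U$. This is a compact subset of $S_U$.

For $s\in[0,1]$, let $r_s$ multiply the barycentric coordinates belonging to cells outside $U$ by $s$, and then renormalize. These maps are defined on an open set containing $S_U$. They preserve $S_U$ and satisfy $r_sr_{s'}=r_{ss'}$, and $r_0$ is a retraction onto $\Sigma_U$. So for a small compact neighborhood $C'$ of $C$, the set
$$Y=\bigcup_{0\le s\le1}r_s(C')$$
is a compact neighborhood of $C$ in $O_U$ that deformation retracts onto $\Sigma_U$.

Choose $T>0$ such that all solutions from $Y$ lie in $\operatorname{int}Y$ for $t\ge T$. Passing to $\varphi$ on $[0,2T]$ and iterating, we obtain
$$\varphi_t(Y)\subset\operatorname{int}Y\quad(t\ge T),\qquad \varphi_t(\Sigma_U)\subset Y\quad(t\ge0). \tag{7.1}$$
Thus $\mathcal A_U=\omega(Y)$ is an attractor of $\varphi$. Let $\mathcal B_U$ be its basin in $X$.

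*Homology.* Every compact subset of $\mathcal B_U$ flows into $Y\simeq\Sigma_U$, so $H_*(\Sigma_U)\to H_*(\mathcal B_U)$ is onto. If a cycle $z$ in $\Sigma_U$ bounds in $\mathcal B_U$, then $\varphi_t z$ bounds in $Y$ for large $t$. By (7.1), $z$ is homologous to $\varphi_tz$ in $Y$. So $z$ bounds in $Y$, and hence in $\Sigma_U$. The map is therefore an isomorphism.

*Lattice structure.* By Proposition 7.2, for small $\varepsilon$:

- $\mathcal A_U$ lies in any prescribed neighborhood of $A_U$;
- $\mathcal B_U$ contains any prescribed compact subset of $O_U$.

Since $A_U\subset S_U\subset O_U$, and $U\mapsto S_U$ preserves unions and intersections, we get
$$\mathcal A_U\subset\mathcal B_V\ \ (U\subset V),\qquad \mathcal A_U\cap\mathcal A_V\subset\mathcal B_{U\cap V},\qquad \mathcal A_{U\cup V}\subset\mathcal B_U\cup\mathcal B_V .$$
Applying these inclusions to $\omega$-limit sets shows that $U\mapsto\mathcal B_U$ is a lattice homomorphism. Hence so is $U\mapsto\mathcal A_U$.

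*Blocks.* For a component $p$, let $U_p$ be the set of cells reachable from $p$. We choose a small attracting block $W_p$ around $\mathcal A_{U_p}$, treating lower components first, and put $K_U=\bigcup_{p\subset U}W_p$.

When $W_p$ is chosen, $K_{U_p\cap U_q}$ is already defined for every $q$ incomparable with $p$. We require its interior to contain $W_p\cap\mathcal A_{U_q}$ if $q$ comes later, and $W_p\cap W_q$ if $q$ came earlier. The first requirement can be met because $\mathcal A_{U_p}\cap\mathcal A_{U_q}=\mathcal A_{U_p\cap U_q}$. The second can be met because of the first requirement on $W_q$. Then $U\mapsto K_U$ is a lattice homomorphism.

The block $K_U$ is forward invariant, and every compact subset of $\mathcal B_U$ flows into it. With Corollary 4.2, all three inclusions
$$|U|\ \hookleftarrow\ \Sigma_U\ \hookrightarrow\ \mathcal B_U\ \hookleftarrow\ K_U$$
are therefore homology isomorphisms. They are natural in $U$, so the five lemma gives the asserted isomorphisms of pairs.

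*Empty Morse sets.* Let $p=U\setminus V$ be a component, in either version of the graph, with a common gradient direction $n$. Arrows join comparable cells, so the sign of $F_n$ is the same throughout $S_p$. Hence no solution stays in $S_p$ for all time.

The Morse set of $p$ lies in $\mathcal A_U\setminus\mathcal B_V$. If it were nonempty for a sequence $\varepsilon_j\to0$, then (P1) would give a full solution in $A_U\setminus O_V\subset S_p$, which is impossible. ∎

# Part IV. Applications and Prospectives

## 8. An Example

We now prove Theorem B, using the graphs exactly as defined in [1].

Let $R(u;\theta)$ increase from $0$ to $1$ across the ramp at $\theta$. Put $\delta=10^{-5}$ and
$$a(x)=100-100R(x;4),\qquad b(z)=200R(z;3)+100R(z;4+\delta).$$
Consider
$$\begin{aligned}
\dot x&=-\lambda x+\bigl(\lambda+(8-\lambda)R(x;2)\bigr)\bigl(\lambda+(1-\lambda)R(z;4)\bigr),\\
\dot y&=-y+100+a(x)+b(z)+202R(y;401),\\
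50\,\dot z&=-z+5-4R(y;250)+5R(z;2).
\end{aligned}$$
The ramp at $x=4$ has $h=1$, the ramp at $z=3$ has $h=w^2$, and all others have $h=w$. We take $\lambda$ and $w$ small. Distributing the constants among the summands makes this a ramp system, and $h\in\mathcal H_1$.

The variable $x$ creeps through its wide ramp. Meanwhile $y$ first falls, as if $x$ had crossed, and later rises, as if it had not. The graph does not allow this order.

### 8.1. The hypotheses of [1] hold

The set $\mathcal H_2$ is defined in [1, §7.2] by conditions on pairs $(\xi,\xi')$ with $J(\xi)=\{g,n\}$, where a gradient direction $g$ changes the label of $n$. Let $h_g,h_n$ be the half-widths of the two ramps, and let $\Xi$ be the length of $B_{\xi'}$ in direction $n$. Let $r$ be the least speed in direction $g$ divided by the greatest speed in direction $n$, taken over $B_{\xi'}$ in (i) and over $B_\xi$ in (ii). A threshold is *active* at $\xi$ if crossing it changes a wall label of an adjacent top cell.

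(i) If the surviving arrow is $\xi'\to\xi$, one needs $2h_g<r\,\Xi/2$.

(ii) If it is $\xi\to\xi'$ and $n$ is inactive, one needs $2h_g<2r\,h_n$.

(iii), (iv) If it is $\xi\to\xi'$ and $n$ is active, there is a condition for each face of $\xi$ obtained by fixing the target of $n$ at a threshold. There is no such face when $n$ is its own target.

The following table lists all the pairs.

| Threshold of $g$ | Threshold of $n$, side of $\xi'$ | Where | Arrow | Condition |
|---|---|---|---|---|
| $x=4$ | $y=401$, right | $b=0$ | $\xi\to\xi'$ | none |
| $y=250$ | $z=2$, left | any $x$ | $\xi\to\xi'$ | none |
| $z=4+\delta$ | $y=401$, left | $a=100$ | $\xi\to\xi'$ | none |
| $x=4$ | $y=401$, left | $b=300$ | $\xi'\to\xi$ | (i) |
| $z=3$ | $y=401$, right | $a=0$ | $\xi'\to\xi$ | (i) |
| $z=3$ | $y=250$, right | any $x$ | $\xi'\to\xi$ | (i) |
| $z=3$ | $y=250$, left | any $x$ | $\xi\to\xi'$ | (ii) |

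In the first three rows, $n$ is active and is its own target. In the fourth, the condition is
$$2<\frac{8-5\lambda}{250-w}\cdot\frac{151-2w}{2},$$
and the right side tends to $2.416$. The last three hold because $h_g=w^2$. So $h\in\mathcal H_2$.

A cycle of length at least two would require $y=250$ to be active at a threshold $z\ge3$, and it is not. Hence $\mathcal F_3=\mathcal F_2$. The set $\mathcal H_3$ adds conditions to $\mathcal H_1$ only at cycles of length three, so $h\in\mathcal H_3$ as well.

### 8.2. The flow

Write $x_*,y_*,z_*$ for equilibrium coordinates inside the ramps at $x=2$, $y=401$ and $z=2$. There are thirteen equilibria:

- ten with $x\le1$ or $x=x_*$, for which $(y,z)\in\{y_*,402\}\times\{1,z_*\}$ or $(y,z)=(702,6)$;
- three with $x=8/\lambda$, $z=6$ and $y\in\{400,y_*,602\}$.

Their Jacobians are diagonal, and the starred coordinates are the unstable ones. The sinks are
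$$e_1=(\lambda,402,1),\quad e_2=(1,702,6),\quad e_3=(8/\lambda,400,6),\quad e_4=(8/\lambda,602,6).$$

**Lemma 8.1.** *Every equilibrium that is not a sink leads, by a chain of connecting orbits, either to $e_4$ or to both $e_1$ and $e_2$.*

*Proof.* Increasing $y$ from $y_*$ and decreasing $z$ from $z_*$ lead to $(y,z)=(402,1)$. For $x\le1$, decreasing $y$ from $y_*$ with $z=1$, or increasing $z$ from $z_*$, leads to $e_2$. The points $(x_*,702,6)$ and $(8/\lambda,y_*,6)$ lead to $e_4$ by increasing the starred coordinate. It remains to follow the unstable branch of $(x_*,402,1)$ along which $x$ increases.

Along this branch, $a$ decreases at rate at most $400$, and at rate at most $400\lambda$ while $z\le4-w$. Suppose $a\le98$ and $z\le2+w$. Then $\dot y\le400-y$, and $\dot y\le198-y$ below the ramp at $401$. So $y$ falls below $249$, after which $z$ rises. Once $z\ge2+w$, we have $50\dot z\ge6-z$.

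The times involved are bounded independently of $\lambda$ and $w$. Hence, for small $\lambda$, the variable $z$ reaches $4-w$ while $a\ge97$.

The passage from $z=3+w^2$ to $z=4-w$ takes more than $7$ units of time, during which $\dot y\ge397-y$. Since $y\ge100$ initially, it ends with $y>396$. Then $z$ reaches $4+\delta+w$ in less than $10^{-3}$ units of time, still with $a\ge96$ and $y\ge396$.

Measure time from that moment. As long as $y\le402$, we have $\dot y\ge94-400t$. The integral of this bound over $[0,0.1]$ is $7.4$, so $y$ passes $402$. Afterward $\dot y\ge602-y$, and the branch converges to $e_4$. ∎

### 8.3. The contradiction

Consider the following sets of cells in the interior of $X$:
$$\begin{aligned}
U_1&=\{y>401,\ z<2\}\cup\{x>4,\ z<2\}\cup\{x>4,\ y<401\},\\
U_2&=\{y>401,\ z>3\},\qquad V_1=\{x<2\},\qquad V_2=\{x>4\}.
\end{aligned}$$
All four are forward invariant for $\mathcal F_2$. This is read off from the labels on their faces. The only face with both labels is the one in the first row of the table. There $y$ is the only non-gradient direction, so [1] resolves the pair, and the surviving arrow points into $U_1$.

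We have $U_1\cap U_2=V_1\cap V_2=\emptyset$. Each of $|U_i|$, $|V_j|$ and $|U_i\cap V_j|$ is a box or a chain of at most three boxes, and so is contractible.

Suppose that a lattice of attracting blocks has this homology. A block that contains an equilibrium contains every equilibrium to which it leads. By (P4) and Lemma 8.1, each of the four disjoint blocks $K_{U_i\cap V_j}$ contains a sink, and hence exactly one.

Thus $e_3$ lies in some $K_{U_i}$ and some $K_{V_j}$. Each of these contains exactly two sinks, and they share only $e_3$. So one of them, say $K$, omits $e_4$. It contains $e_3$ and exactly one of $e_1,e_2$, and by Lemma 8.1 it contains no other equilibrium.

Then $\chi(K)=2$ by (P4), whereas $K$ has the homology of a point. This proves Theorem B. ∎

## 9. Concluding Remarks

Gradient directions reduce every local question to independent feedback loops, and the only estimates needed for those loops are the two in Lemma 6.2. This replaces the Janus complex, its modified gradings and the transversal manifolds of [1]. Because the argument takes place in the limit system, the shape of the sigmoids plays no role.

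It remains open to find a useful explicit value of $h_*$. The example shows that an explicit condition must control the time a variable spends in its ramp even in regions where that ramp changes no wall label.
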